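\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=25mm,top=25mm,bottom=25mm,right=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{clm}{Claim}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\gal}{\operatorname{gal}}
\newcommand{\DP}{\mathrm{DP}}

\begin{document}
\title{Degree-truncated choice number and toughness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree-truncated choice number $\ch^*(G)$ is the least $k$ for which $G$ can be coloured from any lists of sizes $\min\{k,d_G(v)\}$. Constant bounds for it have been known for sufficiently connected graphs in proper minor closed families. This paper gives bounds for all graphs. Assume $G$ is connected and not a Gallai-tree, and let $\gamma$ be the least number such that $G-X$ has at most $\gamma|X|$ components that are Gallai-trees, for every vertex set $X$. We prove that $\ch^*(G)$ is at most a polynomial in $\gamma$ and the ordinary choice number of $G$. We also prove that if $G$ has degeneracy $d$, then $\ch^*(G)\le(\gamma+4)(d+1)$, which is asymptotically sharp. The second bound holds for the degree-truncated Alon--Tarsi number, and shows that this number is bounded on a family of graphs if and only if $d$ and $\gamma$ are bounded. As applications, we characterize the families with bounded $\ch^*$ among those that exclude a topological minor, and bound $\ch^*$ for 3-connected non-complete graphs that can be drawn with a bounded number of crossings on each edge.
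\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Assume $G$ is a graph and $f$ is an integer valued function on $V(G)$. We say $G$ is \emph{$f$-choosable} if, whenever each vertex $v$ is given a list $L(v)$ of at least $f(v)$ colours, $G$ has a proper colouring that uses a colour of $L(v)$ at each $v$. The \emph{choice number} $\ch(G)$ is the least constant function $f$ with this property. A \emph{Gallai-tree} is a connected graph all of whose blocks are complete graphs or odd cycles; in particular, $K_1$ is one. By \cite{Borodin,ERT}, a connected graph is $d_G$-choosable precisely when it is not a Gallai-tree.

We shall also use two strengthenings of choosability. An orientation is an \emph{AT-orientation} if its numbers of even and of odd Eulerian arc sets differ. The graph $G$ is \emph{$f$-AT} if it has an AT-orientation with $d^+(v)<f(v)$ for all $v$. Equivalently, $P_G=\prod_{uv\in E(G)}(t_u-t_v)$ has a monomial with non-zero coefficient in which each $t_v$ has exponent less than $f(v)$. Such a graph is $f$-choosable \cite{AT}, even on-line \cite{Schauz}. The graph $G$ is \emph{DP-$f$-colourable} \cite{DP} if, for any lists with $|L(v)|\ge f(v)$ and any matchings between the lists of adjacent vertices, one colour can be chosen from each list so that no two chosen colours are matched. A \emph{GDP-tree} is a connected graph all of whose blocks are complete graphs or cycles.

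\begin{definition}
Let $f_k(v)=\min\{k,d_G(v)\}$. The \emph{degree-truncated choice number} $\ch^*(G)$ is the least positive integer $k$ for which $G$ is $f_k$-choosable. The numbers $\AT^*(G)$ and $\chi^*_{\DP}(G)$ are the least $k$ for which $G$ is $f_k$-AT and DP-$f_k$-colourable, respectively.
\end{definition}

Thus $\ch(G)\le\ch^*(G)\le\min\{\AT^*(G),\chi^*_{\DP}(G)\}$. The first gap can be arbitrarily large, as $K_{2,k^2}$ is $3$-choosable and $\ch^*(K_{2,k^2})>k$.

The subject began with Richter's question of whether $\ch^*(G)\le6$ for all 3-connected non-complete planar graphs $G$ (see \cite{Hutchinson,CPTV}). Zhou, Zhu and Zhu \cite{ZZZ} showed that the maximum of $\ch^*$ on these graphs lies between 8 and 16. Jiang, Xu, Xu and Zhu \cite{JXXZ} narrowed the range to between 9 and 12, and the value is now known to be 10 or 11 (see the account in \cite{Zhou}). Outerplanar graphs and related minor closed families are treated in \cite{Hutchinson,DZ,Zhou}, and $\AT^*$ is studied in \cite{DZ,ZZZarc}. To our knowledge, the most general earlier result is the theorem of \cite{ZZZ} that $\chi^*_{\DP}$, and also $\ch^*$, is bounded on $s$-connected $K_{s,t}$-minor free graphs, apart from GDP-trees and Gallai-trees respectively.

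These results leave open which property of a graph keeps its degree-truncated choice number small. We show that neither an embedding nor an excluded minor is needed. Besides a small choice number, a weak form of toughness suffices.

\begin{definition}
Let $\gal(H)$ be the number of connected components of $H$ that are Gallai-trees. For a connected graph $G$ that is not a Gallai-tree, the \emph{Gallai ratio} of $G$ is
\[
\gamma(G)=\max_{\emptyset\ne X\subseteq V(G)}\frac{\gal(G-X)}{|X|}.
\]
If $G$ is not a GDP-tree, then $\gamma_{\DP}(G)$ is defined in the same way by counting GDP-trees.
\end{definition}

Note that $\gal(G-X)\le\gamma(G)|X|$ also holds for $X=\emptyset$. A graph is \emph{$t$-tough} if every vertex cut $X$ leaves at most $|X|/t$ components. For such a graph, $\gamma(G)\le\max\{1,1/t\}$. Our two main results are as follows.

\begin{theorem}\label{thm-ch}
Assume $G$ is connected and not a Gallai-tree. If $\ell=\ch(G)$ and $c=\lceil\gamma(G)\rceil$, then
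\[
\ell\le\ch^*(G)\le 40\,c\,\ell^2(c+\log_2\ell).
\]
\end{theorem}

The \emph{degeneracy} of $G$ is the least $d$ for which $V(G)$ has an ordering in which each vertex has at most $d$ earlier neighbours.

\begin{theorem}\label{thm-deg}
Assume $G$ is connected, is not a Gallai-tree, and has degeneracy $d$. Then
\[
\max\{\gamma(G),d/2\}+1\le\AT^*(G)\le(\gamma(G)+4)(d+1).
\]
If $G$ is not a GDP-tree, then also $\chi^*_{\DP}(G)\le(\gamma_{\DP}(G)+4)(d+1)$.
\end{theorem}

So $\AT^*$ is bounded on a family of graphs if and only if the degeneracy and the Gallai ratio are both bounded. For another example, a Hamiltonian graph other than a complete graph or an odd cycle satisfies $\ch^*(G)=O(\ell^2\log\ell)$ and $\ch^*(G)\le5(d+1)$. Theorem~\ref{thm-ch} does not follow from Theorem~\ref{thm-deg}, since the degeneracy can be exponential in the choice number, as it is for $K_{n,n}$.

\begin{theorem}\label{thm-ex}
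\begin{enumerate}
\item[(1)] For all integers $d,\gamma\ge2$, there is a graph $G$ with degeneracy $d$ and Gallai ratio $\gamma$ such that $\ch^*(G)>(\gamma-1)d$.
\item[(2)] There are graphs $G$ with $\ch^*(G)\le6$ and arbitrarily large Gallai ratio.
\end{enumerate}
\end{theorem}

By (1), the upper bound on $\AT^*$ in Theorem~\ref{thm-deg} is asymptotically sharp as $\gamma$ and $d$ grow, even as a bound on $\ch^*$. By (2), $\AT^*$ is not bounded by any function of $\ch^*$. This is in contrast to the ordinary parameters, which are both tied to the degeneracy \cite{Alon}. Once a topological minor is excluded, however, we get a complete description for $\ch^*$ as well, with no connectivity assumption.

\begin{theorem}\label{thm-top}
For each $h\ge2$ there is a constant $C_h$ with the following property. Assume $G$ is connected, is not a Gallai-tree, and contains no subdivision of $K_h$. Let $m=\max\{\gal(G-Y):|Y|<h\}$. Then
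\[
m^{1/(h-1)}<\ch^*(G)\le\AT^*(G)\le C_h(m+1).
\]
\end{theorem}

The next corollary extends the theorem of \cite{ZZZ} from minors to topological minors, and to Alon--Tarsi orientations and on-line colouring.

\begin{cor}\label{cor-top}
For all $s,t\ge1$ there is an integer $k$ such that every $s$-connected graph $G$ with no subdivision of $K_{s,t}$ satisfies $\AT^*(G)\le k$ unless it is a Gallai-tree, and $\chi^*_{\DP}(G)\le k$ unless it is a GDP-tree.
\end{cor}

A graph is \emph{$p$-planar} if it can be drawn in the plane with at most $p$ crossings on each edge. Every graph has a $1$-planar subdivision, so these graphs exclude no topological minor. Richter's problem nevertheless has a finite answer for them.

\begin{theorem}\label{thm-pplanar}
For $p\ge1$, every 3-connected non-complete $p$-planar graph $G$ satisfies $\AT^*(G)=O(p^{5/2})$ and $\chi^*_{\DP}(G)=O(p^{5/2})$.
\end{theorem}

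Both main proofs use the idea of \cite{ZZZ,JXXZ} that a vertex of large degree can \emph{protect} a Gallai-tree by avoiding the list of one of its vertices. The difficulty in a general graph is that this list may be nearly as long as that of the protector. We overcome it by a random choice of sublists in Theorem~\ref{thm-ch}, and by a potential function in the style of Kostochka and Yancey \cite{KY} in Theorem~\ref{thm-deg}.

Our bounds do not improve the special bounds for planar graphs. We do not know whether the dependence on $\ell$ in Theorem~\ref{thm-ch} can be made linear.

\section{Proof of Theorem \ref{thm-ex} and the lower bounds}

Two simple facts are used throughout the paper. First, a connected induced subgraph of a Gallai-tree (or GDP-tree) is again a Gallai-tree (or GDP-tree). Second, if $R$ is connected and $|L(v)|\ge d_R(v)$ for all $v$, with strict inequality at some vertex $x$, then $R$ can be coloured greedily in order of decreasing distance from $x$.

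\begin{proof}[Proof of Theorem \ref{thm-ex}]
(1) Let $c=\gamma-1$. Take $c$ copies of $K_{d+1}$ and one $4$-cycle, pairwise sharing exactly one common vertex $u$. This graph $G$ has degeneracy $d$ and is not a Gallai-tree. Deleting one vertex leaves at most $c+1$ components, deleting any set leaves at most $c+2$, and $\gal(G-u)=c+1$. Hence $\gamma(G)=\gamma$. Let $C_1,\dots,C_c$ be disjoint sets of $d$ colours. Give their union to $u$, and give $C_i$ to the other vertices of the $i$th clique. Whatever colour $u$ receives, one of the cliques cannot be completed. So $\ch^*(G)>cd$.

(2) Let $r\ge5$. Take $r^2$ disjoint paths on $r$ vertices and new vertices $u_1,\dots,u_r$, and join $u_j$ to the $j$th vertex of every path. The resulting graph has Gallai ratio at least $r$. Give each vertex $v$ a list of size $\min\{6,d_G(v)\}$, and colour the $u_j$ independently and uniformly from their lists. A path can then be coloured greedily unless, for every $j$, the colour of $u_j$ lies in the list of its $j$th vertex. These lists have size at most $3$, so this has probability at most $2^{-r}$. As $r^22^{-r}<1$, some colouring of the $u_j$ extends to all paths.
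\end{proof}

\begin{lem}\label{lem-lower}
Assume $G$ is connected and not a Gallai-tree, and has degeneracy $d$. Then
\begin{enumerate}
\item[(1)] $\AT^*(G)\ge\max\{\gamma(G),d/2\}+1$;
\item[(2)] $\gal(G-Y)<\ch^*(G)^{|Y|}$ for every $Y\subseteq V(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $k=\AT^*(G)$, and let $D$ be an AT-orientation with $d^+(v)<f_k(v)$ for all $v$. Some subgraph of $G$ has minimum degree $d$, so $k-1\ge d/2$. An Eulerian arc set uses no arc of a directed cut. Therefore,
\begin{equation}\label{eq-cut}
\begin{minipage}{0.85\textwidth}
if all edges between two parts of a graph are directed the same way, then the orientation is an AT-orientation if and only if its restrictions to both parts are.
\end{minipage}
\end{equation}
Let $Q$ be a component of $G-X$ that is a Gallai-tree. If no arc goes from $X$ to $Q$, then by \eqref{eq-cut} the restriction of $D$ to $Q$ is an AT-orientation, and its out-degrees are less than $d_Q$. Then $Q$ is $d_Q$-choosable, a contradiction. So $\gal(G-X)\le(k-1)|X|$.

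(2) Let $k=\ch^*(G)$ and assume $\gal(G-Y)\ge k^{|Y|}$. Give the vertices of $Y$ pairwise disjoint lists of size $k$. To each colouring $\phi$ of $Y$ from these lists, assign its own component $Q$ of $G-Y$ that is a Gallai-tree. Using new colours, choose lists of sizes $d_Q(v)$ from which $Q$ cannot be coloured, and add to the list of each $v\in V(Q)$ the colours that $\phi$ gives to its neighbours in $Y$. The list of $v$ now has size $d_G(v)$. Give all remaining vertices arbitrary lists of size $k$. No colouring of $Y$ extends to $G$, contrary to the choice of $k$.
\end{proof}

\section{Two preliminary lemmas}

This section and the next are devoted to Theorem~\ref{thm-ch}. Here $G$ is an $\ell$-choosable graph, $\ell\ge2$, and
\[
s=\lceil8\ell\log_2\ell\rceil.
\]
The first lemma is an unbalanced relative of Alon's theorem \cite{Alon} that large minimum degree forces large choice number.

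\begin{lem}\label{lem-unbal}
Assume $A$ and $M$ are disjoint subsets of $V(G)$, and each vertex of $M$ has at least $\ell$ neighbours in $A$. Then $|M|\le\ell^{2\ell}|A|$.
\end{lem}

\begin{proof}
Assume $|M|>\ell^{2\ell}|A|$. Give the vertices of $A$ pairwise disjoint lists of size $\ell$. For each $v\in M$, fix $\ell$ neighbours in $A$, and form $L(v)$ by taking one uniformly random colour from each of their lists. All choices are independent. A given colouring of $A$ uses all of $L(v)$ on these neighbours with probability $\ell^{-\ell}$. So the expected number of colourings of $A$ that extend to $M$ is at most
\[
\ell^{|A|}\exp(-\ell^{-\ell}|M|)<\ell^{|A|}\exp(-\ell^{\ell}|A|)<1.
\]
Hence $G[A\cup M]$ is not $\ell$-choosable, a contradiction.
\end{proof}

The second lemma protects simultaneously all vertices that have a short list and many neighbours with long lists. It puts no bound on the degrees of those neighbours.

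\begin{lem}\label{lem-sublist}
Assume $Z$ and $M$ are disjoint subsets of $V(G)$, and each vertex of $M$ has at least $s$ neighbours in $Z$. Let $T$ be a positive integer, and assume $|L(u)|\ge2\ell T$ for $u\in Z$ and $|L(v)|\le T$ for $v\in M$. Then there are $\ell$-subsets $L'(u)\subseteq L(u)$, for $u\in Z$, such that each $v\in M$ has a neighbour $u\in Z$ with $L'(u)\cap L(v)=\emptyset$.
\end{lem}

\begin{proof}
For $v\in M$, fix a set $N_v$ of $s$ neighbours in $Z$. For a non-empty $A\subseteq Z$, let $M_A=\{v\in M:|N_v\cap A|\ge\ell\}$. By Lemma~\ref{lem-unbal}, $|M_A|\le\ell^{2\ell}|A|$. So some $u\in A$ belongs to $N_v$ for at most $s\ell^{2\ell}$ vertices $v\in M_A$. Starting with $A=Z$, put such a vertex last, remove it from $A$, and repeat. This orders $Z$.

Let $W_v$ be obtained from $N_v$ by removing its first $\ell$ elements. If $u\in W_v$ and $A$ is the initial segment that ends at $u$, then $v\in M_A$. Hence each $u\in Z$ belongs to $W_v$ for at most $s\ell^{2\ell}$ vertices $v$.

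For each $u\in Z$, fix $2T$ disjoint $\ell$-subsets of $L(u)$, and let $L'(u)$ be one of them, chosen uniformly and independently. For $v\in M$, at most $T$ of these subsets meet $L(v)$. So the event $E_v$ that $L'(u)$ meets $L(v)$ for all $u\in W_v$ has probability at most $2^{\ell-s}$. The event $E_v$ is determined by the choices on $W_v$, and $W_v$ meets at most $s^2\ell^{2\ell}$ of the sets $W_{v'}$, itself included. Since $\ell^{2\ell}2^\ell\le2^{3s/8}$ and $s\ge16$,
\[
e\cdot2^{\ell-s}\cdot s^2\ell^{2\ell}\le e\,s^22^{-5s/8}<1.
\]
By the Lov\'asz Local Lemma, with positive probability no $E_v$ occurs.
\end{proof}

\section{Proof of Theorem \ref{thm-ch}}

Only the upper bound needs a proof. Note that $\ell\ge2$ and $c\ge1$. Let $s$ be as in the previous section, and let
\[
K=s+(c+2)\ell,\qquad T=(c+1)K+\ell,\qquad k=(2\ell+1)T.
\]
Then $T\le(c+1)\ell(8\log_2\ell+c+3)\le16c\ell(c+\log_2\ell)$, and so $k\le40c\ell^2(c+\log_2\ell)$. Assume $|L(v)|=\min\{k,d_G(v)\}$ for all $v$. We shall colour $G$ from these lists.

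Let $Z_0=\{v:d_G(v)\ge k\}$, and let $F$ be the union of the components of $G-Z_0$ that are Gallai-trees. Any other component $Q$ of $G-Z_0$ is $d_Q$-choosable and can be coloured last. So it suffices to colour $Z_0\cup V(F)$. Let
\[
P=\{v\in V(F):d_G(v)>T\},\qquad Z=Z_0\cup P.
\]
We first colour $Z$, in such a way that the colouring extends to every component of $F-P$.

Choose a root vertex in each component of $F$. The \emph{top} of a block of $F$ is its vertex nearest to the root. A vertex other than a root lies in exactly one block of which it is not the top; we call this its \emph{parent block}. A neighbour $x$ of $v$ in $F$ is a \emph{child} of $v$ if $v$ is the top of the block that contains the edge $vx$. The following hold.
\begin{itemize}
\item Each vertex is a child of at most one vertex.
\item If $x$ is a child of $v$, then every walk in $F$ from $x$ to the root contains $v$.
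\item Every neighbour of $v$ in $F$ is a child of $v$ or lies in the parent block of $v$.
\item A vertex has at most $\ell-1$ neighbours in any one block, because each block is an $\ell$-colourable complete graph or odd cycle.
\end{itemize}

For $v\in V(F)-P$, let $d'(v)$ be $d_G(v)$ minus the number of children of $v$ in $P$.

\begin{definition}
A component $R$ of $F-P$ is of \emph{type 1} if it has a vertex with at least $s$ neighbours in $Z_0$. It is of \emph{type 2} if it is not of type 1 and has a vertex $v$ with $d'(v)\le K<d_G(v)$. Otherwise it is of \emph{type 3}.
\end{definition}

If $R$ is of type 1 or 2, fix a vertex $v_R$ as in the definition. For type 3, the vertex $v_R$ comes from Hall's theorem.

\begin{clm}\label{clm-count}
Assume $R$ is of type 3, and $Y_R=\{v\in V(R):d_G(v)>K\}$. Then $R-Y_R$ has at least $c|Y_R|+1$ components.
\end{clm}

\begin{proof}
We may assume $Y_R\ne\emptyset$. Let $y\in Y_R$. As $R$ is of type 3, $d'(y)>K$. Of the neighbours counted by $d'(y)$, fewer than $s$ lie in $Z_0$ and fewer than $\ell$ lie in the parent block of $y$. The rest are children of $y$ in $R$, and there are more than $(c+1)\ell$ of them. So we can choose $c+2$ children of $y$ in $R$ that lie in distinct blocks with top $y$.

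Doing this for all $y\in Y_R$ gives $(c+2)|Y_R|$ distinct vertices. At least $(c+1)|Y_R|\ge c|Y_R|+1$ of them are not in $Y_R$. Assume two of these, a child $x$ of $y$ and a child $x'$ of $y'$, lie in the same component of $R-Y_R$. Walk from $x$ to $x'$ in that component, then to $y'$, and then along a shortest path of $F$ to the root. This walk contains $y$, so $y$ lies on that shortest path. Thus $y=y'$, or $y$ is nearer to the root than $y'$. By symmetry, $y=y'$. But then $y$ separates $x$ from $x'$ in $F$, a contradiction.
\end{proof}

\begin{clm}\label{clm-hall}
For each $R$ of type 3 one can choose adjacent vertices $v_R\in V(R)$ and $u_R\in Z$ so that $d_G(v_R)\le K$, and each vertex of $Z$ is chosen at most $c$ times.
\end{clm}

\begin{proof}
Let $\mathcal T$ be a set of components of type 3, and let $Y=\bigcup_{R\in\mathcal T}Y_R$. Let $S$ be the set of vertices of $Z$ that have a neighbour in $R-Y_R$ for some $R\in\mathcal T$. For $R\in\mathcal T$, every component of $R-Y_R$ is a Gallai-tree and is a component of $G-(S\cup Y)$. By Claim~\ref{clm-count},
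\[
|\mathcal T|+c|Y|\le\gal(G-(S\cup Y))\le c|S|+c|Y|.
\]
So $|\mathcal T|\le c|S|$, and the claim follows from Hall's theorem.
\end{proof}

Now we shorten the lists of $Z$ by the following rules, applied in this order.
\begin{enumerate}
\item[(R1)] For each $R$ of type 3, delete the colours of $L(v_R)$ from the list of $u_R$.
\item[(R2)] For each $R$ of type 2, choose $C_R\subseteq L(v_R)$ with $|C_R|=K+1$, and delete $C_R$ from the lists of all children of $v_R$ in $P$.
\item[(R3)] Apply Lemma~\ref{lem-sublist} to $Z_0$, with its current lists, and $M=\{v_R:R\text{ is of type 1}\}$. Replace the lists of $Z_0$ by the resulting $\ell$-subsets.
\end{enumerate}
A vertex of $P$ starts with at least $T+1$ colours and loses at most $cK+K+1$, so it keeps at least $\ell$. A vertex of $Z_0$ has at least $k-cK\ge2\ell T$ colours before (R3), and $|L(v)|\le T$ for $v\in M$. So (R3) can be applied. As $G[Z]$ is $\ell$-choosable, it has a proper colouring $\phi$ from the shortened lists.

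Let $R$ be a component of $F-P$. After the colours of its neighbours in $Z$ are removed, each vertex $v$ of $R$ has at least $d_R(v)$ colours left. If $R$ is of type 1 or 3, then some neighbour of $v_R$ in $Z$ has a colour outside $L(v_R)$. If $R$ is of type 2, then at most $d'(v_R)-d_R(v_R)\le K-d_R(v_R)$ neighbours of $v_R$ in $Z$ have a colour in $C_R$. In each case $v_R$ has more than $d_R(v_R)$ colours left, so $\phi$ extends greedily to $R$. This completes the proof of Theorem~\ref{thm-ch}. \qed

\section{A more technical statement}

The lower bound in Theorem~\ref{thm-deg} is Lemma~\ref{lem-lower}(1). We prove the two upper bounds together. In this section and the next, \emph{$f$-good} means either $f$-AT throughout, or DP-$f$-colourable throughout. The graph with no vertices is good, and $K_1$ is $f$-good if $f\ge1$.

Let $1_y$ denote the indicator function of a vertex $y$. Part (2) of the next lemma is a form of the arc-deletion operation of \cite{ZZZarc}, and the polynomial argument for it comes from \cite{KP,ZZZarc}.

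\begin{lem}\label{lem-rules}
A graph $H$ is $f$-good if one of the following holds.
\begin{enumerate}
\item[(1)] For some $W\subseteq V(H)$, $H[W]$ is $f$-good and $H-W$ is $f_W$-good, where $f_W(v)=f(v)-|N_H(v)\cap W|$.
\item[(2)] There are a connected induced subgraph $R$ with $f(v)\ge d_H(v)$ for all $v\in V(R)$, and an edge $xy$ with $x\in V(R)$ and $y\notin V(R)$, such that $H-V(R)$ is $(f-f(x)1_y)$-good.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For DP-colouring, colour $W$ first. For AT-orientations, direct all edges between the two parts towards $W$ and use \eqref{eq-cut}.

(2) Let $a=f(x)$ and $f'=f-a1_y$. In $H-xy$, add the vertices of $R$ to $H-V(R)$ one at a time, in order of decreasing distance from $x$ in $R$. Each added vertex $v$ has fewer than $f(v)$ neighbours already present. By (1), $H-xy$ is $f'$-good.

For DP-colouring, we may assume $|L(x)|=a$. Delete from $L(y)$ the at most $a$ colours matched to colours of $L(x)$, and colour $H-xy$.

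For AT-orientations, let $\mu$ be a monomial of $P_{H-xy}$ with non-zero coefficient and with exponents less than $f'$. The exponent of $t_x$ in $\mu$ is less than $a$, so $\mu t_y^a$ has the same coefficient in $(t_y^a-t_x^a)P_{H-xy}$. This polynomial is a multiple of $P_H$. Hence some monomial of $P_H$ with non-zero coefficient divides $\mu t_y^a$, and its exponents are less than $f$.
\end{proof}

The Gallai ratio is not preserved when vertices are coloured. For the induction, we replace it by a condition that compares the lists of a set of vertices with the demands on that set.

Let $d\ge1$ and $\sigma=2d+1$. Assume $H$ is a graph with an ordering $<$ in which each vertex has at most $d$ earlier neighbours. Subgraphs of $H$ inherit this ordering. Let $Z\subseteq V(H)$, and let $f$ be an integer valued function on $V(H)$. For $z\in Z$, let $n(z)$ be the number of neighbours $v\notin Z$ of $z$ with $v<z$. For $A\subseteq Z$, let $e(A)$ be the number of edges of $H[A]$, and let $q(A)$ be the number of components of $H-Z$ whose neighbours in $Z$ all lie in $A$. The \emph{potential} of $A$ is
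\[
\rho(A)=\sum_{z\in A}\bigl(f(z)-\sigma-2n(z)\bigr)-2e(A)-(d+1)q(A).
\]

\begin{definition}
The triple $(H,Z,f)$ is \emph{valid} if the following hold.
\begin{enumerate}
\item[(V1)] $f(v)=d_H(v)$ for each $v\notin Z$.
\item[(V2)] Each component of $H-Z$ is a GDP-tree and has a neighbour in $Z$.
\item[(V3)] $\rho(A)>-\sigma$ for each $A\subseteq Z$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm-tech}
If $(H,Z,f)$ is valid, then $H$ is $f$-good.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-deg} (using Theorem \ref{thm-tech})]
We use the known facts that a connected graph $Q$ is $d_Q$-AT if it is not a Gallai-tree \cite{HKS}, and is DP-$d_Q$-colourable if it is not a GDP-tree \cite{BKP}.

Consider first $\AT^*$. Let $\gamma=\gamma(G)$, $k=\lfloor(\gamma+4)(d+1)\rfloor$, $f=f_k$ and $Z=\{v:d_G(v)\ge k\}$. If $Z=\emptyset$, then $f=d_G$ and we are done. Otherwise, let $H$ be obtained from $G$ by deleting the components of $G-Z$ that are not Gallai-trees. By Lemma~\ref{lem-rules}(1), it suffices to show that $H$ is $f$-good.

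Conditions (V1) and (V2) hold, as $G$ is connected. Let $A\subseteq Z$. Counting edges at their later ends gives $e(A)+\sum_{z\in A}n(z)\le d|A|$. Each component counted by $q(A)$ is a component of $G-A$, so $q(A)\le\gamma|A|$. Hence
\[
\rho(A)\ge\bigl(k-(4d+1)-(d+1)\gamma\bigr)|A|\ge0.
\]
So $(H,Z,f)$ is valid, and Theorem~\ref{thm-tech} applies. For $\chi^*_{\DP}$, replace Gallai-trees by GDP-trees and $\gamma(G)$ by $\gamma_{\DP}(G)$.
\end{proof}

\section{Proof of Theorem \ref{thm-tech}}

Assume $(H,Z,f)$ is a counterexample with $|V(H)|$ minimum. Then $H$ has a vertex, and so $Z\ne\emptyset$ by (V2).

\begin{lem}\label{lem-slack}
If $S$ is a non-empty proper subset of $Z$, then $\rho(S)>0$.
\end{lem}

\begin{proof}
Assume $\rho(S)\le0$. Let $W$ consist of $S$ and the vertices of the components counted by $q(S)$. The triple $(H[W],S,f)$ satisfies (V1) and (V2), and no subset of $S$ has smaller potential in it than in $(H,Z,f)$. So $H[W]$ is $f$-good.

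The triple $(H-W,Z-S,f_W)$ also satisfies (V1) and (V2). Let $\rho'$ and $q'$ refer to this triple, and let $A\subseteq Z-S$. No vertex of $A$ has a neighbour in $W-S$, and $q'(A)=q(A\cup S)-q(S)$. Writing $e(A,S)$ for the number of edges between $A$ and $S$, we obtain
\[
\rho'(A)=\rho(A\cup S)-\rho(S)+e(A,S)>-\sigma.
\]
So $H-W$ is $f_W$-good. By Lemma~\ref{lem-rules}(1), $H$ is $f$-good, a contradiction.
\end{proof}

The following is immediate from Lemma~\ref{lem-slack} and the minimality of $H$.

\begin{cor}\label{cor-move}
Assume $H'$ is a proper induced subgraph of $H$ containing $Z$, and $(H',Z,f')$ satisfies (V1) and (V2). If its potential $\rho'$ satisfies $\rho'(Z)\ge\rho(Z)$, and $\rho'(A)\ge\rho(A)-\sigma$ for all $A\subseteq Z$, then $H'$ is $f'$-good.
\end{cor}

\begin{lem}
$Z\ne V(H)$.
\end{lem}

\begin{proof}
Otherwise (V3) gives $\sum_{z\in Z}(f(z)-d_H(z))=\rho(Z)+\sigma|Z|>0$. So $f(z)>d_H(z)$ for some $z$. The triple $(H-z,Z-\{z\},f)$ is valid, and $H$ is $f$-good by Lemma~\ref{lem-rules}(1) with $W=Z-\{z\}$, a contradiction.
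\end{proof}

Fix a component $Q$ of $H-Z$. A \emph{leaf block} of $Q$ is a block $B$ that contains at most one cut-vertex of $Q$. Let $U_B$ be the set of vertices of $B$ that are not cut-vertices of $Q$. This set is non-empty and induces a connected graph.

\begin{lem}\label{lem-leaf}
If $B$ is a leaf block of $Q$, then every vertex of $U_B$ has a neighbour in $Z$.
\end{lem}

\begin{proof}
Assume not. We choose an edge $xy$ of $B$ such that $x\in U_B$ and $x$ has no neighbour in $Z$. If some vertex of $U_B$ has a neighbour in $Z$, then we can choose the edge so that $y\in U_B$ and $y$ has a neighbour in $Z$; in this case let $R=Q-y$. Otherwise $B\ne Q$ by (V2). Then let $y$ be the cut-vertex of $Q$ in $B$, let $x$ be a neighbour of $y$ in $B$, and let $R=Q[U_B]$.

In both cases $R$ is connected, and $Q-V(R)$ is a GDP-tree that has a neighbour in $Z$. Moreover, $y$ is the only vertex of $Q-V(R)$ with a neighbour in $R$. Since $B$ is regular, $y$ has exactly $d_B(y)=d_B(x)=f(x)$ neighbours in $R$. Let $H'=H-V(R)$ and $f'=f-f(x)1_y$. Then $(H',Z,f')$ satisfies (V1) and (V2).

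The values of $f$ on $Z$ are unchanged and no $n(z)$ increases. Each $q(A)$ increases by at most one, and $q(Z)$ is unchanged. By Corollary~\ref{cor-move}, $H'$ is $f'$-good. By Lemma~\ref{lem-rules}(2), $H$ is $f$-good, a contradiction.
\end{proof}

Let $B$ be a leaf block of $Q$, and let $v$ be the last vertex of $U_B$ in the ordering. Let $b$ be the number of neighbours of $v$ in $Z$ that are later than $v$. The only possible later neighbour of $v$ outside $Z$ is the cut-vertex of $Q$ in $B$. Together with Lemma~\ref{lem-leaf}, this gives
\begin{equation}\label{eq-v}
1\le f(v)=d_H(v)\le d+1+b.
\end{equation}

\medskip
\noindent{\bf Case 1} $b\ge d$.
\medskip

We colour $v$ first. Let $H'=H-v$ and $f'=f_{\{v\}}$. If $Q-v$ is non-empty, then it is a GDP-tree and contains a vertex of $U_{B'}$ for some leaf block $B'$ of $Q$. By Lemma~\ref{lem-leaf}, it has a neighbour in $Z$. So $(H',Z,f')$ satisfies (V1) and (V2).

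The term $f(z)-2n(z)$ increases by one at each of the $b$ later neighbours of $v$ in $Z$. It decreases by one at each earlier neighbour of $v$ in $Z$, and there are at most $d$ of these. Each $q(A)$ increases by at most one, and $q(Z)$ does not increase. Hence
\[
\rho'(A)\ge\rho(A)-d-(d+1)=\rho(A)-\sigma,\qquad\rho'(Z)\ge\rho(Z)+b-d\ge\rho(Z).
\]
By Corollary~\ref{cor-move}, $H'$ is $f'$-good. By Lemma~\ref{lem-rules}(1) with $W=\{v\}$, $H$ is $f$-good, a contradiction.

\medskip
\noindent{\bf Case 2} $b<d$.
\medskip

We let a neighbour $y\in Z$ of $v$ protect $Q$. Let $H'=H-V(Q)$ and $f'=f-f(v)1_y$. Then $(H',Z,f')$ satisfies (V1) and (V2). By \eqref{eq-v}, $f(v)\le2d$. As no $n(z)$ and no $q(A)$ increases, $\rho'(A)\ge\rho(A)-\sigma$ for all $A\subseteq Z$. Moreover, $q(Z)$ decreases by one, and $\sum_{z\in Z}n(z)$ decreases by at least $b$. So by \eqref{eq-v},
\[
\rho'(Z)\ge\rho(Z)-f(v)+2b+(d+1)\ge\rho(Z).
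\]
By Corollary~\ref{cor-move}, $H'$ is $f'$-good. By Lemma~\ref{lem-rules}(2) with $R=Q$ and $x=v$, $H$ is $f$-good. This contradiction completes the proof of Theorem~\ref{thm-tech}. \qed

\section{Proofs of Theorems \ref{thm-top} and \ref{thm-pplanar}}

By Theorem~\ref{thm-deg}, it remains to bound the degeneracy and the Gallai ratio of the graphs in question.

By \cite{BT,KS}, there is an integer $D_h=O(h^2)$ such that every graph with no subdivision of $K_h$ has degeneracy at most $D_h$. The next lemma uses a standard argument with an auxiliary graph; compare \cite{OOW}, and see \cite{CEKMO} for the toughness of $K_{s,t}$-minor free graphs.

\begin{lem}\label{lem-top}
Assume $G$ is connected and has no subdivision of $K_h$, and $\emptyset\ne X\subseteq V(G)$. Let $\mathcal Q$ be a set of components of $G-X$ such that no set of fewer than $h$ vertices is the neighbourhood of more than $m$ members of $\mathcal Q$. Then $|\mathcal Q|\le(D_h+2^{D_h}m)|X|$.
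\end{lem}

\begin{proof}
Start with the edgeless graph $J$ on $X$. As long as some unused $Q\in\mathcal Q$ has two neighbours that are non-adjacent in $J$, join them in $J$ and call $Q$ used. At the end, $G$ contains a subdivision of $J$. So $J$ has no subdivision of $K_h$ and has degeneracy at most $D_h$. In particular, at most $D_h|X|$ members of $\mathcal Q$ are used.

The neighbourhood of an unused member is a non-empty clique of $J$, and so has fewer than $h$ vertices. Counting cliques by their last vertex in a degeneracy ordering shows that $J$ has at most $2^{D_h}|X|$ non-empty cliques. Each is the neighbourhood of at most $m$ members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-top}]
The lower bound follows from Lemma~\ref{lem-lower}(2). A component of $G-X$ with neighbourhood $Y$ is a component of $G-Y$. So Lemma~\ref{lem-top} gives $\gamma(G)\le D_h+2^{D_h}m$, and Theorem~\ref{thm-deg} gives the upper bound.
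\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-top}]
The graph $G$ has no subdivision of $K_h$, where $h=s+t$. Let $|Y|<h$. If $|Y|<s$, then $G-Y$ is connected. Otherwise, choose a vertex in each component of $G-Y$. By Menger's theorem, it is joined through its component to $s$ distinct vertices of $Y$ by paths that are disjoint except at that vertex. Each $s$-subset of $Y$ arises from at most $t-1$ components. In both cases $G-Y$ has at most $2^ht$ components. Now Lemma~\ref{lem-top}, applied to all components of $G-X$, bounds $\gamma(G)$ and $\gamma_{\DP}(G)$ in terms of $s$ and $t$. The corollary follows from Theorem~\ref{thm-deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pplanar}]
A $p$-planar graph on $n$ vertices has $O(\sqrt p\,n)$ edges \cite{PT}, so $G$ has degeneracy $O(\sqrt p)$. As $G$ is 3-connected and non-complete, it is not a GDP-tree. By Theorem~\ref{thm-deg}, it suffices to prove
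\[
\gamma(G)\le\gamma_{\DP}(G)\le6(3p+1)^2.
\]
Fix a drawing on the sphere with at most $p$ crossings on each edge. As usual, no edge passes through a vertex other than its ends, and no three edges cross at one point. Let $X\subseteq V(G)$, and let $\mathcal Q$ be the set of components of $G-X$ that are GDP-trees. We may assume $|X|\ge3$, since otherwise $G-X$ is connected. Then each $Q\in\mathcal Q$ has at least three neighbours in $X$.

We first find, for each $Q\in\mathcal Q$, a path $P_Q$ of length 2 or 3 whose ends are distinct vertices of $X$ and whose interior lies in $Q$. Let $B$ be a leaf block of $Q$. By 3-connectivity, $U_B$ has at least two neighbours in $X$. If $B$ is complete, this gives the path. If $B$ is a cycle, then every vertex of $U_B$ has a neighbour in $X$, as $G$ has minimum degree at least 3. Since $U_B$ induces a connected graph, some vertex of $U_B$, or some pair of adjacent vertices of $U_B$, has two distinct neighbours in $X$. This again gives the path.

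The drawing of $P_Q$ contains a simple arc $\alpha_Q$ between the ends of $P_Q$. The interior of each such arc meets at most $3p$ others. So there is a set $\mathcal A$ of at least $|\mathcal Q|/(3p+1)$ of these arcs whose interiors are pairwise disjoint.

The arcs of $\mathcal A$ with given ends $x,y$ divide the sphere into open regions, and at least one of these regions contains a vertex of $X$. Cut the cyclic order of these arcs at each region that contains a vertex of $X$, and call the resulting intervals \emph{bundles}. Taking one arc from each bundle, over all pairs $x,y$, gives a loopless plane multigraph on $X$ in which every 2-cycle has a vertex on each side. Add edges between its components until it is connected. Then all faces have length at least 3. By Euler's formula, there are at most $3|X|$ bundles.

Let $\alpha_{Q_1},\dots,\alpha_{Q_r}$ be a bundle with ends $x,y$, listed in order, where $r\ge3$. The arcs $\alpha_{Q_1}$ and $\alpha_{Q_r}$ bound an open region $\Delta$ that contains the interiors of the other arcs of the bundle and no vertex of $X$. Let $1<i<r$. Consider the drawing of $Q_i$ and of its edges to $X$, with the points $x$ and $y$ removed. This set is connected and meets $\Delta$. It also contains a third neighbour of $Q_i$ in $X$, which lies outside the closure of $\Delta$. So some edge with an end in $Q_i$ crosses an edge of $P_{Q_1}$ or $P_{Q_r}$. Distinct $i$ give distinct crossings, and these two paths have at most $6p$ crossings on them. Hence $r\le6p+2$, and
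\[
|\mathcal Q|\le(3p+1)\cdot3|X|\cdot(6p+2)=6(3p+1)^2|X|.\qedhere
\]
\end{proof}

\end{document}
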